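# A short proof of the Goel–Hess–Kuhlmann refinement of Hilbert's 1888 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Hess and Kuhlmann defined a chain of cones between the sums of squares and the nonnegative forms, and determined which of its inclusions are strict. We give a short, self-contained proof of this classification in all degrees and all numbers of variables. The equalities follow from diagonalizing one symmetric bilinear form. The strict inclusions follow from the arithmetic–geometric mean inequality for four numbers and from completing the square. Hilbert's theorem on ternary quartics is proved along the way.

## 1. The theorem

Fix $n,d\ge1$. Let $\mathcal P$ be the cone of nonnegative real forms of degree $2d$ in $X_0,\dots,X_n$, and let $\Sigma$ be the subcone of sums of squares. Let
$$m=(m_0,\dots,m_k),\qquad k=\binom{n+d}{n}-1,$$
list the monomials of degree $d$ in lexicographic order, from $m_0=X_0^d$ to $m_k=X_n^d$. For $0\le i\le k-n$, let $V_i\subseteq\mathbb P^k$ be the Zariski closure of
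$$H_i=\{[z]\in\mathbb P^k:\ (z_0,\dots,z_{n+i})=(m_0(x),\dots,m_{n+i}(x))\text{ for some }x\in\mathbb C^{n+1}\}.$$
Following [1], put
$$C_i=\{q(m):\ q\text{ is a real quadratic form in }Z_0,\dots,Z_k\text{ with }q\ge0\text{ on }V_i(\mathbb R)\}.$$
The varieties decrease from $V_0=\mathbb P^k$ to the Veronese variety $V_{k-n}$, so
$$\Sigma=C_0\subseteq C_1\subseteq\dots\subseteq C_{k-n}=\mathcal P .$$

**Theorem (Goel–Hess–Kuhlmann).** *Put $\tau=\infty$ if $n=1$, $\tau=3$ if $n=2$, and $\tau=n$ if $n\ge3$. Let $1\le i\le k-n$.*

*(a) If $i\le\tau$, then $C_i=\Sigma$.*

*(b) If $i>\tau$, then $C_{i-1}\subsetneq C_i$.*

This contains all the main results of [1]. Part (a) gives Theorem A there. Part (b) with $d=2,3$ gives Theorems 4.1, 4.2, C and D. Theorem B there says that a strict inclusion remains strict when the degree is raised, and it follows because $\tau$ does not depend on $d$. Part (b) with $d\ge4$ is due to the sequel [2, Theorem C]. The theorem also contains Hilbert's result [8] that $\Sigma=\mathcal P$ exactly when $n=1$, $d=1$ or $(n,d)=(2,2)$.

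### The previous proof

The only earlier proof I know is that of [1] and [2], whose results are summarized in [3].

For (a), the paper [1] first gives a second description of the $V_i$, using Gröbner bases and the Nullstellensatz. It then computes degrees by induction with Bézout's theorem. Finally it applies the theorem of Blekherman, Smith and Velasco [4] on varieties of minimal degree.

For (b), the paper [1] analyses the Gram matrices of seven forms in the cases $(n,d)=(3,2)$ and $(2,3)$. It passes to more variables through a degree-raising theorem, three cases for quartics and five cases for sextics. For $d\ge4$, the sequel [2] adds a density theorem for the real points of $V_i$, a double induction on circuit forms, extremality in $\mathcal P$ of the separating forms, and a degree-jumping principle.

### What is new

The contribution is the proof. It uses no result of [1]–[4], and nothing deeper than the spectral theorem and the separation of a point from a closed convex cone. There are three simplifications.

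1. A direct linear-algebra argument (Lemma 2) replaces both the degree computations and the theorem of [4].
2. Membership of a separating form in $C_i$ follows from one binomial equation that visibly holds on $V_i$. No description of $V_i$ or of its real points is needed.
3. Non-membership in $C_{i-1}$ follows from completing the square (Lemma 1) and the fact that the form dominates no nonzero square (Lemma 3). This replaces both the analysis of Gram matrices and extremality.

A separating form is written down directly for every $(n,d,i)$, with no induction on $n$ or $d$.

Several ingredients are classical. The three basic forms in Section 4 are due to Motzkin [10] and Choi–Lam [5], and Lemma 3 adapts their method of inspecting terms. The idea of separating the $C_i$ by monomial multiples of these forms comes from [1, 2]. Lemma 2 is an instance of the known results on biforms [6] and rational normal scrolls [4]; our proof adapts the operator construction of Gaussian quadrature (see, for example, [9]). Reducing a quartic to one with a real zero is a standard device (see [11, §2]). Another linear-algebraic proof of Hilbert's theorem on ternary quartics is given in [7].

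## 2. Completing the square

For $n\le r\le k$, define
$$E_r=\{z\in\mathbb R^{k+1}:\ (z_0,\dots,z_r)=(m_0(1,x),\dots,m_r(1,x))\text{ for some }x\in\mathbb R^n\}.$$
The coordinates $z_{r+1},\dots,z_k$ are unconstrained on $E_r$, and $E_r$ contains every vector $m(1,x)$ with $x\in\mathbb R^n$. Each element of $E_{n+i}$ represents a point of $V_i(\mathbb R)$.

**Lemma 1.** *Every $f\in C_i$ can be written as $f=g+\sigma$, where $\sigma\in\Sigma$, $g\in\mathcal P$, and $g$ is a linear combination of products $m_am_b$ with $a,b\le n+i$.*

*Proof.* Put $r=n+i$ and write $f=q(m)$ with $q\ge0$ on $E_r$. We remove the variables $Z_k,\dots,Z_{r+1}$ from $q$ one at a time. Suppose that $q$ involves only $Z_0,\dots,Z_j$, where $j>r$. Write
$$q=\alpha Z_j^2+2LZ_j+R,$$
with $\alpha\in\mathbb R$, $L$ linear and $R$ quadratic in $Z_0,\dots,Z_{j-1}$. Since $z_j$ is unconstrained on $E_r$, we have $\alpha\ge0$.

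If $\alpha>0$, put $q'=R-L^2/\alpha$, so that $q=\alpha(Z_j+L/\alpha)^2+q'$. Choosing $z_j=-L(z)/\alpha$ shows that $q'\ge0$ on $E_r$.

If $\alpha=0$, then $L$ must vanish on $E_r$. Hence $L(m)=0$, and $q'=R$ is nonnegative on $E_r$.

In both cases $q(m)-q'(m)$ is a square, and we continue with $q'$. We end with a quadratic form $\tilde q$ in $Z_0,\dots,Z_r$ that is nonnegative on $E_r$ and satisfies $f-\tilde q(m)\in\Sigma$. The form $g=\tilde q(m)$ is nonnegative where $X_0=1$, hence everywhere by homogeneity and continuity. ∎

## 3. The equalities

If $d\ge2$ and we set $X_0=1$, $X_j=x_j$, the list $m$ begins with
$$(m_0,\dots,m_{2n})=(1,\ x_1,\dots,x_n,\ x_1^2,\,x_1x_2,\dots,x_1x_n).\tag{1}$$

**Lemma 2.** *Let $d\ge2$. If a quadratic form $q$ is nonnegative on $E_{2n}$, then $q(m)\in\Sigma$.*

*Proof.* For $\lambda\in\mathbb R$, consider the linear space
$$T_\lambda=\{z\in\mathbb R^{k+1}:\ z_1=\lambda z_0,\ \ z_{n+j}=\lambda z_j\ \ (1\le j\le n)\}.$$
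Its slice $z_0=1$ is nonempty and, by (1), lies in $E_{2n}$. By homogeneity and continuity, $q\ge0$ on all of $T_\lambda$.

Set $X_0=1$, and let $U$ be the space of real polynomials of degree at most $d$ in $x_1,\dots,x_n$. The convex cone $\Sigma$ is closed. Indeed, in a basis of $U$ that is orthonormal in $L^2([0,1]^n)$, each $\sigma\in\Sigma$ has a positive semidefinite Gram matrix of trace $\int_{[0,1]^n}\sigma$. So the Gram matrices of a convergent sequence in $\Sigma$ have a convergent subsequence.

Suppose that $q(m)\notin\Sigma$. Then some linear functional $\ell$ is nonnegative on $\Sigma$ and has $\ell(q(m))<0$. After adding a small positive multiple of $\int_{[0,1]^n}$ to $\ell$, we may assume that $(g,h)\mapsto\ell(gh)$ is an inner product on $U$. Extend $\ell$ linearly to all polynomials in any way.

By the spectral theorem, $U$ has a basis $e_0,\dots,e_k$, orthonormal for this inner product, that diagonalizes the symmetric bilinear form $(g,h)\mapsto\ell(x_1gh)$. Thus there are real numbers $\lambda_\nu$ with
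$$\ell(x_1g\,e_\nu)=\lambda_\nu\,\ell(g\,e_\nu)\qquad\text{for all }g\in U.$$
Taking $g=1,x_1,\dots,x_n$ shows that the vector
$$z^{(\nu)}=\big(\ell(m_0e_\nu),\dots,\ell(m_ke_\nu)\big)$$
lies in $T_{\lambda_\nu}$. Parseval's identity gives $\ell(m_am_b)=\sum_\nu z^{(\nu)}_az^{(\nu)}_b$ for all $a,b$. Therefore
$$\ell(q(m))=\sum_\nu q\big(z^{(\nu)}\big)\ge0,$$
a contradiction. ∎

**Proof of part (a).** If $d=1$, then $k=n$ and there is nothing to prove. If $n=1$, factoring over $\mathbb C$ writes every nonnegative binary form as a sum of two squares, so all the cones coincide.

Let $n,d\ge2$. Lemma 2 gives $C_n=\Sigma$. It remains to show that $C_3=\Sigma$ when $n=2$. In that case $m_0,\dots,m_5$ are the six quadratic monomials multiplied by $X_0^{d-2}$. By Lemma 1, every element of $C_3$ has the form $X_0^{2d-4}G+\sigma$, where $\sigma\in\Sigma$ and $G$ is a nonnegative ternary quartic. So it suffices to show that $G$ is a sum of squares.

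Subtract $\gamma(X_0^2+X_1^2+X_2^2)^2$ from $G$, where $\gamma\ge0$ is the minimum of $G$ on the unit sphere, and rotate the coordinates. We may then assume that $G\ge0$ and $G(0,0,1)=0$. The gradient of $G$ also vanishes at $(0,0,1)$, so $G$ has degree at most $2$ in $X_2$. Hence
$$G=q(X_0^2,\,X_0X_1,\,X_0X_2,\,X_1^2,\,X_1X_2)$$
for some quadratic form $q$. For $n=d=2$, the values of $q$ on $E_4$ are the numbers $G(1,x)\ge0$. By Lemma 2, $G$ is a sum of squares. ∎

## 4. The strict inclusions

We use the forms of Motzkin and Choi–Lam:
$$
\begin{aligned}
M(a,b,c)&=a^4b^2+a^2b^4+c^6-3a^2b^2c^2,\\
S(a,b,c)&=a^4b^2+b^4c^2+c^4a^2-3a^2b^2c^2,\\
Q(a,b,c,e)&=a^2b^2+b^2c^2+c^2a^2+e^4-4abce.
\end{aligned}
$$

**Lemma 3.** *Let $p$ be one of $M,S,Q$, evaluated at distinct variables among $X_0,\dots,X_n$. Let $\mu$ be a monomial such that $\mu^2p$ has degree $2d$. If a real form $h$ of degree $d$ satisfies $h^2\le\mu^2p$ on $\mathbb R^{n+1}$, then $h=0$.*

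*Proof.* If polynomials $h,g$ satisfy $h^2\le X_j^2g$, then $h$ vanishes on $X_j=0$. So $X_j$ divides $h$, and $(h/X_j)^2\le g$ by continuity. Repeating this step gives, for every monomial $u$,
$$h^2\le u^2g\quad\Longrightarrow\quad u\mid h\ \text{ and }\ (h/u)^2\le g.\tag{2}$$
We may therefore assume that $\mu=1$. Then $h$ involves only the variables of $p$, because it is a bounded polynomial once those are fixed.

On each coordinate subspace listed below, $p$ restricts to the square of a single monomial. By (2), $h$ restricts there to a scalar multiple of that monomial. This leaves only four monomials that can occur in $h$.

| $p$ | subspaces | restrictions of $p$ | possible monomials of $h$ |
|---|---|---|---|
| $M$ | $a=0$; $\ b=0$ | $c^6$ on each | $a^2b,\ ab^2,\ c^3,\ abc$ |
| $S$ | $c=0$; $\ a=0$; $\ b=0$ | $a^4b^2$; $\ b^4c^2$; $\ c^4a^2$ | $a^2b,\ b^2c,\ c^2a,\ abc$ |
| $Q$ | $a=b=0$; $\ b=c=0$; $\ c=a=0$ | $e^4$ on each | $ab,\ bc,\ ca,\ e^2$ |

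Now let $(a,b,c)$ range over $\{\pm1\}^3$, with $e=abc$ in the case of $Q$. At these points $p$ vanishes, and hence so does $h$. The four monomials become, in the three cases,
$$(b,\ a,\ c,\ abc),\qquad (b,\ c,\ a,\ abc),\qquad (ab,\ bc,\ ca,\ 1).$$
Distinct squarefree monomials are orthogonal as functions on $\{\pm1\}^3$, and so linearly independent. Thus $h=0$. ∎

**Proof of part (b).** Put $r=n+i$. The hypothesis $i>\tau$ means that either $n=2$ and $r>5$, or $n\ge3$ and $r>2n$.

*Step 1: four patterns.* Write $s=X_0$ and $t=X_1$. In rows 1 and 2 of the following table, $x,y$ are any two distinct variables among $X_1,\dots,X_n$. In rows 3 and 4, they are any two distinct variables among $X_2,\dots,X_n$.

| row | $u_1$ | $u_2,\ u_3,\ u_4$ | $v,\ w$ | $p$ |
|---|---|---|---|---|
| 1 | $x^3$ | $s^2y,\ sy^2,\ sxy$ | $sxy,\ sxy$ | $M(s,y,x)$ |
| 2 | $x^2y$ | $s^2x,\ sy^2,\ sxy$ | $sxy,\ sxy$ | $S(x,y,s)$ |
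| 3 | $x^2$ | $st,\ sy,\ ty$ | $sx,\ ty$ | $Q(s,t,y,x)$ |
| 4 | $xy$ | $sx,\ sy,\ t^2$ | $sx,\ ty$ | $Q(s,x,y,t)$ |

In every row,
$$p=u_1^2+u_2^2+u_3^2+u_4^2-4vw\qquad\text{and}\qquad u_1u_2u_3u_4=v^2w^2.\tag{3}$$
Moreover, each of $u_2,u_3,u_4,v,w$ strictly precedes $u_1$ in lexicographic order. In rows 1 and 2, each contains $X_0$ while $u_1$ does not. In rows 3 and 4, each contains $X_0$ or $X_1$ while $u_1$ contains neither.

*Step 2: the separating form.* We claim that $u_1$ divides $m_r$ for some row and some choice of $x,y$.

- If $n=2$, then $m_r$ has degree at least $3$ in $X_1,X_2$, because $r>5$. So row 1 or 2 applies.
- If $n\ge3$ and $m_r$ has degree at least $2$ in $X_2,\dots,X_n$, then row 3 or 4 applies.
- If $n\ge3$ and $m_r$ has degree at most $1$ in $X_2,\dots,X_n$, then it is divisible by $X_1^2X_j$ for some $j\ge1$, because it is not in the list (1). So row 1 or 2 applies.

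Write $m_r=\mu u_1$, and put
$$f=\mu^2p.$$

*Step 3: $f\in C_i$.* For each monomial $u$ of the chosen row, write $Z_u$ for the coordinate $Z_j$ with $m_j=\mu u$. Multiplication by $\mu$ preserves lexicographic order, so $Z_{u_1}=Z_r$ and the other coordinates $Z_u$ have index less than $r$. By (3), $f=q(m)$ for
$$q=Z_{u_1}^2+Z_{u_2}^2+Z_{u_3}^2+Z_{u_4}^2-4Z_vZ_w.\tag{4}$$
Also by (3), the homogeneous equation $Z_{u_1}Z_{u_2}Z_{u_3}Z_{u_4}=Z_v^2Z_w^2$ holds on $H_i$, since it involves only coordinates of index at most $r$. It therefore holds on the Zariski closure $V_i$. At any real point of $V_i$, the arithmetic–geometric mean inequality gives
$$z_{u_1}^2+z_{u_2}^2+z_{u_3}^2+z_{u_4}^2\ \ge\ 4\,|z_{u_1}z_{u_2}z_{u_3}z_{u_4}|^{1/2}=4\,|z_vz_w|.$$
Thus $q\ge0$ on $V_i(\mathbb R)$, and $f\in C_i$.

*Step 4: $f\notin C_{i-1}$.* Suppose that $f\in C_{i-1}$. Lemma 1 gives $f=g+\sum_jh_j^2$, where $g\ge0$ is a linear combination of products $m_am_b$ with $a,b<r$. Each $h_j$ satisfies $h_j^2\le f$, so it is zero by Lemma 3. Hence $f=g$.

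Every product $m_am_b$ with $a,b<r$ strictly precedes $m_r^2$ in lexicographic order. So the coefficient of $m_r^2$ is $0$ in $g$, while by (4) it is $1$ in $f$. This contradiction completes the proof. ∎

## References

Theorem numbers for [1] and [2] refer to the arXiv versions. The references are given for credit; the proofs above do not depend on them.

1. C. Goel, S. Hess, S. Kuhlmann, *Intermediate cones between the cones of positive semidefinite forms and sums of squares*, arXiv:2303.13178.
2. C. Goel, S. Hess, S. Kuhlmann, *A refinement of Hilbert's 1888 theorem: separating cones along the Veronese variety*, SIAM J. Appl. Algebra Geom. 9 (2025), 707–725; arXiv:2401.03813.
3. C. Goel, S. Hess, S. Kuhlmann, *Separating cones defined by toric varieties: some properties and open problems*, arXiv:2411.06468.
4. G. Blekherman, G. G. Smith, M. Velasco, *Sums of squares and varieties of minimal degree*, J. Amer. Math. Soc. 29 (2016), 893–913.
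5. M. D. Choi, T. Y. Lam, *Extremal positive semidefinite forms*, Math. Ann. 231 (1977), 1–18.
6. M. D. Choi, T. Y. Lam, B. Reznick, *Real zeros of positive semidefinite forms. I*, Math. Z. 171 (1980), 1–26.
7. A. Grinshpan, H. J. Woerdeman, *A linear-algebraic proof of Hilbert's ternary quartic theorem*, arXiv:1905.04751.
8. D. Hilbert, *Ueber die Darstellung definiter Formen als Summe von Formenquadraten*, Math. Ann. 32 (1888), 342–350.
9. M. López Quijorna, *Detecting optimality and extracting solutions in polynomial optimization with the truncated GNS construction*, arXiv:1704.02034.
10. T. S. Motzkin, *The arithmetic-geometric inequality*, in: Inequalities (O. Shisha, ed.), Academic Press, 1967, 205–224.
11. D. V. Pasechnik, *An efficient sum of squares nonnegativity certificate for quaternary quartic*, arXiv:1511.03473.
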